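\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dpl}{\delta_{\mathrm{PL}}}
\newcommand{\db}{\bar{\delta}}
\newcommand{\veps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}
\title{Existence of Distortion Minimizers in Nontrivial Knot Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of minimizing Gromov's distortion over the piecewise $C^1$ embeddings of a knot type, and we show that minimizers exist for infinitely many nontrivial knot types. Each nonzero additive Vassiliev invariant, such as the Casson invariant, remains bounded below a sharp distortion threshold, and curves exactly at this threshold make it arbitrarily large. These curves are the minimizers. The proof combines two ways of cutting a curve that do not increase its distortion with a locality principle for Vassiliev invariants. The same tools show that a tame rectifiable knot can be replaced by a polygon with an arbitrarily small increase in distortion, at the price of a connected summand.
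\end{abstract}
\end{frontmatter}

\section{Introduction}

Several of the energies that govern the shape of a closed, embedded curve are differentiable substitutes for one nonsmooth quantity, Gromov's distortion
\begin{equation}\label{eq:dist}
\delta(\gamma) := \sup_{x \neq y \in \gamma} \frac{d(x,y)}{|x-y|},
\end{equation}
where $d$ denotes distance along the curve. Suitably normalized, the O'Hara energies converge to its logarithm \cite{OH}. Von Brecht and Blair \cite{vBB} drive their flows by $L^{2q}$ approximations of \eqref{eq:dist} together with the bending energy. They show that distortion and bending energy jointly bound the crossing number, and they obtain minimizers for such combinations by the direct method. This method fails for \eqref{eq:dist} alone. Infinitely many knot types have uniformly bounded distortion \cite{G78}, and a sequence of curves with bounded distortion can tighten a knot to a point or converge to a wild curve such as that of Fox \cite{Fox}. Let $\delta(\K)$ and $\dpl(\K)$ denote the infima of \eqref{eq:dist} over the rectifiable and the polygonal curves of a tame knot type $\K$. Pardon \cite{P} records two basic problems as open: to establish the existence of minimizers in any nontrivial knot class, and to decide whether $\dpl(\K) = \delta(\K)$.

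We make progress on both problems. Our main result, theorem \ref{thm:main}, produces infinitely many nontrivial knot types $\K$ that contain a piecewise $C^1$ curve $\gamma$ with
$$
\delta(\gamma) = \dpl(\K).
$$
Such a curve minimizes distortion among all piecewise $C^1$ curves of its type, and in particular among the $H^2$ curves considered in \cite{vBB}. To our knowledge, no minimizer was previously known for any nontrivial knot type. These types are plentiful, in the sense that no nonzero real Vassiliev invariant vanishes on all of them. Our second result, theorem \ref{thm:pl}, applies to every tame knot type and states that
$$
\inf_{\J} \, \dpl(\K \# \J) \leq \delta(\K).
$$
Neither result settles its problem in full. The knot types in theorem \ref{thm:main} are connected sums whose summands we do not identify, so we obtain no minimizer for a prescribed knot such as the trefoil. We also do not prove minimality among all rectifiable curves. By theorem \ref{thm:pl}, this would follow if $\dpl$ never decreases under connected sum.

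The main difficulty is that \eqref{eq:dist} is a supremum. An operation that increases it even slightly cannot be repeated on arbitrarily many scales. After some preliminary material, we therefore give in the third section two operations that lose nothing at all. One discards the part of a curve that lies far from a given point, and the other discards its fine structure. Both can change the knot type. In the fourth section we show that an additive Vassiliev invariant feels these changes only locally. A curve on which the invariant is large must then yield a nontrivial knot of bounded geometry and no greater distortion, and this restores compactness.

Most earlier work on distortion concerns estimates. Denne and Sullivan \cite{DS} proved the lower bound $5\pi/3$ for nontrivial knots. Pardon \cite{P} and Gromov and Guth \cite{GG} showed that $\delta(\K)$ is unbounded, and further bounds appear in \cite{BCTT,S,V}. Existence of minimizers is known for more coercive functionals, such as ropelength \cite{CKS} and, for prime knots, the M\"obius energy \cite{FHW}. The closest variational work on distortion is that of Mullikin \cite{M}, who also shortens curves under a distortion bound. We borrow the insertion of very small summands from Gromov \cite{G78}, and the use of independent sets of crossing changes from Ohyama and Goussarov \cite{O,Gu}.

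\section{Preliminary Material}

All curves are oriented and rectifiable, and they have unit speed unless we say otherwise. An arc is \emph{$\delta$-admissible} if the length of each sub-arc is at most $\delta$ times the distance between the endpoints of that sub-arc. A \emph{piecewise $C^1$} curve is an embedded curve of finite distortion that consists of finitely many $C^1$ arcs. A \emph{long curve} is a piecewise $C^1$ embedding of $\R$ whose two ends are straight rays. Its knot type is that of its closure in $S^3$. A \emph{cone curve} is a long curve through the origin that consists of an arc in the closed unit ball, its \emph{core}, with endpoints $p,q$ on the unit sphere, together with the rays $\{\lambda p\}_{\lambda \geq 1}$ and $\{\lambda q\}_{\lambda \geq 1}$. For closed curves we also need the truncated distortion bound
\begin{equation*}
\delta\,|x-y| \geq \min\{ d(x,y), \Lambda \} \quad \text{for all } x,y \in \gamma. \tag{$A_{\delta,\Lambda}$}
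\end{equation*}
If such a curve has length at least $2\Lambda$, then each of its arcs of length at most $\Lambda$ is $\delta$-admissible.

Let $0 < \beta \leq 1$ and $r > 0$. We call an arc \emph{$(\beta,r)$-smooth} if it has length at least $r/2$ and its unit tangent $\tau$ obeys
$$
|\tau(s) - \tau(t)| \leq (|s-t|/r)^{\beta} \quad \text{whenever} \quad |s-t| \leq r.
$$
A finite concatenation of such arcs is \emph{$(\beta,r)$-regular}. Both properties persist when $\beta$ or $r$ decreases. The \emph{excess} of a sub-arc with length $\ell$ and chord length $c$ is $\veps := 1 - c/\ell$. The mean square oscillation of $\tau$ on the sub-arc equals $1 - c^2/\ell^2 \leq 2\veps$. Campanato's theorem \cite{Ca} therefore shows that if a bound of the following form holds on every sub-arc of an arc, then the tangent is H\"older continuous:
\begin{equation}\label{eq:camp}
\veps \leq A (\ell/r)^{2\beta} \quad \Longrightarrow \quad |\tau(s) - \tau(t)| \leq C(A,\beta) \, (|s-t|/r)^{\beta}.
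\end{equation}
We also use the elementary inequality
\begin{equation}\label{eq:angle}
|a u + b u'| \geq \tfrac12 (a+b) |u+u'| \qquad (|u| = |u'|, \;\; a,b \geq 0),
\end{equation}
which follows by projecting onto $u+u'$.

\begin{lemma}\label{lem:stable}
Let $g$ be a bi-Lipschitz parameterization of a closed or long curve, and suppose that $\mathrm{Lip}(g_k - g) \to 0$. Then $\delta(g_k) \to \delta(g)$, and $g_k$ has the knot type of $g$ for all large $k$.
\end{lemma}
\begin{proof}
Lengths and chords both change by factors that tend uniformly to $1$. For large $k$ the map $(g_k - g)\circ g^{-1}$ has Lipschitz constant less than $1$. By Kirszbraun's theorem it extends to a map $h$ on $\R^3$ with the same constant. The maps $\mathrm{Id} + \lambda h$, $0 \leq \lambda \leq 1$, are bi-Lipschitz homeomorphisms and furnish an ambient isotopy.
\end{proof}

\noindent The lemma applies to inscribed polygons whose vertices include the corners of a piecewise $C^1$ curve. Such curves are therefore tame, and $\dpl(\K)$ equals the infimum of the distortion over the piecewise $C^1$ curves of type $\K$. Regularity supplies compactness in the same sense.

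\begin{lemma}\label{lem:compact}
Fix $\beta,r,\delta,\Lambda$.
\begin{enumerate}[\rm (a)]
\item The closed $(\beta,r)$-regular curves of length at most $1$ that obey $(A_{\delta,\Lambda})$ represent finitely many knot types.
\item Every sequence of cone curves with distortion at most $\delta$ and $(\beta,r)$-regular cores has a subsequence that converges, in the sense of lemma \ref{lem:stable}, to a curve of the same kind.
\end{enumerate}
\end{lemma}
\begin{proof}
A core has length at most $2\delta$, so in both cases the number of smooth arcs is bounded. Pass to a subsequence on which this number is constant, and parameterize the $j$-th arc by $[j-1,j]$ at constant speed. These speeds are bounded above and below. After a translation in case (a), the Arzel\`a--Ascoli theorem gives a subsequence on which the curves and their derivatives converge uniformly on each interval. In case (b) the directions of the rays converge as well. All defining conditions pass to the limit, which is therefore bi-Lipschitz. Lemma \ref{lem:stable} then gives both claims.
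\end{proof}

Finally, we recall some knot theory. Every nontrivial tame knot has distortion at least $5\pi/3 > 5$ \cite{DS}. A real knot invariant $v$ is a \emph{Vassiliev invariant of order at most $n$} if its iterated difference over the resolutions of a singular knot with $n+1$ double points always vanishes. It is \emph{additive} if $v(\K \# \J) = v(\K) + v(\J)$. The additive invariants of order at most $n$ form a finite-dimensional space, and every real Vassiliev invariant of order at most $n$ is a polynomial in them \cite{BN}. The coefficients of $z^2, z^4, \ldots$ in the logarithm of the Conway polynomial are linearly independent additive examples. The first is the Casson invariant.

Suppose that a knot $\gamma$ is modified by finitely many isotopies and crossing changes inside each of $n+1$ disjoint regions. Let $\gamma^S$ denote the result of performing the modifications indexed by $S \subset \{0,\ldots,n\}$. If $v$ has order at most $n$ then \cite{O,Gu}
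\begin{equation}\label{eq:alt}
\sum_{S} (-1)^{|S|} \, v(\gamma^S) = 0.
\end{equation}
Indeed, the sum telescopes into iterated differences over one crossing change from each region.

\section{Cutting without Loss}

Throughout the paper $5 \leq \delta \leq \db$, where $\db$ is fixed. Constants may depend on $\db$ but not on $\delta$.

We first discard the distant part of a curve. Suppose that $\gamma(0) = 0$, and let $t_+(\rho)$ and $t_-(\rho)$ denote the least $t \geq 0$ with $|\gamma(t)| = \rho$ and $|\gamma(-t)| = \rho$, respectively. The \emph{window} of $\gamma$ at radius $\rho$ consists of the arc $\gamma([-t_-(\rho),t_+(\rho)])$ together with the two radial rays that leave its endpoints.

\begin{lemma}\label{lem:cone}
Let $\gamma : [-\delta R, \delta R] \to \R^3$ be $\delta$-admissible with $\gamma(0) = 0$. For all $\rho \in (0,R]$ outside a set of measure at most $2R/\delta$, the window at radius $\rho$ has distortion at most $\delta$.
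\end{lemma}
\begin{proof} See appendix. \end{proof}

\noindent A window of a piecewise $C^1$ curve is a rescaled cone curve. We can also assemble long curves into a closed curve without loss.

\begin{lemma}\label{lem:graft}
Let $W_1,\ldots,W_m$ be knotted long curves of distortion at most $\delta$. Then the connected sum of their knot types contains a closed piecewise $C^1$ curve of distortion at most $\delta$.
\end{lemma}
\begin{proof} See appendix. \end{proof}

We next discard fine structure. Consider an arc $I$ from $p$ to $q$ that is preceded by an arc $a$ and followed by an arc $b$. For $z \in a$ let $d_z$ denote the length of $a$ between $z$ and $p$, and for $z \in b$ the length of $b$ between $q$ and $z$. A \emph{filling} is a $1$-Lipschitz path $\alpha : [0,T] \to \R^3$ from $p$ to $q$ that obeys
\begin{equation}\label{eq:fill}
\delta\,|\alpha(s) - z| \geq d_z + s \quad (z \in a), \qquad \delta\,|\alpha(s) - z| \geq d_z + T - s \quad (z \in b)
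\end{equation}
for all $s$. This definition imposes no condition between two points of $\alpha$. A shortest filling nevertheless avoids itself.

\begin{lemma}\label{lem:fill}
Suppose that $I$ is itself a filling. Then a filling $\alpha$ with least $T$ exists. It has unit speed, it is $\delta$-admissible, and $\mathrm{len}(I)/\delta \leq T \leq \mathrm{len}(I)$. Moreover, there exist constants $0 < c_0 \leq 1/3$ and $0 < c(\beta) \leq 1$ for which the following hold.
\begin{enumerate}[\rm (a)]
\item The middle third of $\alpha$ is $(1/2, c_0 T)$-smooth.
\item If $a$ ends and $b$ begins with a $(\beta,r)$-smooth arc and $T \geq r$, then $\alpha$ is $(\beta/16, c(\beta) r)$-smooth.
\end{enumerate}
\end{lemma}
\begin{proof} See appendix. \end{proof}

We apply this lemma to many arcs in turn. Let $\gamma$ obey $(A_{\delta,\Lambda})$ and have length at least $4\Lambda$. Partition it into arcs of length at most $3\eta$, where $8\delta\eta < \Lambda$, and mark some of them. Call two arcs of the partition \emph{neighbors} if they lie in a common arc of $\gamma$ of length at most $\Lambda$. In a \emph{round} we replace the marked arcs by shortest fillings, one at a time. The arcs $a$ and $b$ consist of the neighbors that precede and follow the arc being replaced, in their current positions. The neighbor relation stays fixed during the round.

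\begin{lemma}\label{lem:round}
Every replacement in a round is possible, and every curve that occurs obeys $(A_{\delta,\Lambda - 8\delta\eta})$.
\end{lemma}
\begin{proof}
We claim that if $x$ and $y$ lie on neighboring arcs, or on the same arc, then the arc that joins them through the intervening neighbors has length at most $\delta|x-y|$. This holds initially. If it holds before a replacement, then the arc being replaced is a filling, so lemma \ref{lem:fill} applies. The claim then holds for pairs that involve the new arc, by \eqref{eq:fill} and admissibility. For all other pairs the chord is unchanged and the length does not increase.

Now let $x$ and $y$ lie on arcs that are not neighbors, and let $x_0$ and $y_0$ be endpoints of these arcs. These endpoints never move, and their distance along $\gamma$ exceeds $\Lambda - 6\eta$. Hence
$$
\delta|x-y| \geq \delta|x_0 - y_0| - 6\delta\eta \geq \Lambda - 6\eta - 6\delta\eta \geq \Lambda - 8\delta\eta. \qedhere
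$$
\end{proof}

\section{Minimizers of Distortion}

Fix an additive Vassiliev invariant $v$ of order at most $n$. We shall simplify a polygon from its smallest scale upward and record the changes in $v$. Constants may now depend on $n$ as well.

\subsection{Raising the Scale of Regularity}\label{ss:stage}

Two rounds suffice to double the scale on which a curve is regular. Set
$$
c_1 := c(1/2)\, c_0 \,\db^{-2}, \qquad c_2 := c(1/32)\, c_1/2, \qquad r := c_1 \eta/2.
$$
Let $\gamma$ be a closed $(1/32,r)$-regular curve of length at least $10\eta$. We assume that the hypotheses of lemma \ref{lem:round} hold in both rounds, and we verify this when we use the construction.

Subdivide $\gamma$ into $(1/32,r)$-smooth arcs of length at most $r$. Choose equally spaced points on $\gamma$ with spacing between $2\eta$ and $3\eta$, and for each of them keep one small arc that contains it. In the first round we mark the complementary arcs, whose lengths lie between $\eta$ and $3\eta$. Their fillings have length at least $\eta/\db \geq r$. By lemma \ref{lem:fill} each filling is $(1/512, c_2\eta)$-smooth, and its middle third is $(1/2, c_0\db^{-2}\eta)$-smooth.

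In the second round we keep these middle thirds and mark the complementary arcs, whose lengths lie between $2\eta/(3\db)$ and $3\eta$. Their fillings have length at least $2\eta/(3\db^{2}) \geq c_0 \db^{-2}\eta$, so they are $(1/32, c_1\eta)$-smooth by lemma \ref{lem:fill}(b).

We call these two rounds a \emph{stage at scale $\eta$}. Its output is $(1/32,2r)$-regular, and every intermediate curve is $(1/512,c_2\eta)$-regular. The regularity of the output comes only from part (a) of lemma \ref{lem:fill} in the first round and part (b) in the second. It therefore does not depend on that of the input.

\subsection{Locality}

A single replacement can change the knot type, but its effect on $v$ is already visible in a window of bounded geometry. Set $M := 100\,\db\,(2\db)^{n+1}$. Let $\W$ denote the family of cone curves with distortion at most $\db$ and a $(1/512,r_1)$-regular core, where the constant $r_1 > 0$ is chosen in the next proof.

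\begin{lemma}\label{lem:local}
Let $\gamma_0$ and $\gamma_1$ be consecutive curves in a stage at scale $\eta$. Suppose that both obey $(A_{\delta,\Lambda})$ and have length at least $2\Lambda$, where $\Lambda \geq 2\db M \eta$. Then there exist $W_0,W_1 \in \W$ of distortion at most $\delta$ with
\begin{equation}\label{eq:local}
v(\gamma_0) - v(\gamma_1) = v(W_0) - v(W_1).
\end{equation}
\end{lemma}
\begin{proof}
Place the origin at the initial point of the replaced arc, so that the two curves differ only within distance $3\eta$ of the origin. Put $R := M\eta$. On each curve, the arc of length $2\delta R$ centered at the origin is $\delta$-admissible. Since $1 - 4/\delta \geq 1/5$, lemma \ref{lem:cone} gives a set of radii $\rho \in [R/10,R]$, of measure at least $R/10$, at which both windows have distortion at most $\delta$.

These two arcs contain a bounded number of the points at which consecutive smooth arcs meet. We may therefore choose $\rho$ to differ by at least $\kappa\eta$ from the norm of each such point, for a constant $\kappa > 0$. Let $W_0$ and $W_1$ be the two windows. The smooth arcs that are cut at radius $\rho$ retain length at least $\kappa\eta$. After division by $\rho$ both windows therefore lie in $\W$, with $r_1 := \min\{c_2,\kappa\}/M$.

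A point of $\gamma_i$ with norm less than $\rho/\delta$ lies within arc length $\rho$ of the origin, so it belongs to $W_i$. The four curves $\gamma_0,\gamma_1,W_0,W_1$ thus coincide in the region $3\eta < |x| < \rho/\delta$. They arise by combining one of two inner parts with one of two outer parts. Choose radii
$$
4\eta\,(2\db)^j < \rho_j < 5\eta\,(2\db)^j \qquad (0 \leq j \leq n+1)
$$
whose spheres are transverse to the curves and miss their corners. These spheres lie in the common region, and $\rho_{j+1} > \delta\rho_j$.

Consider the shell between $\rho_j$ and $\rho_{j+1}$. Every point of $\gamma_0$ with norm at most $\rho_j$ lies on the arc of length $2\delta\rho_j$ centered at the origin, and this arc does not reach the outer sphere. Consequently, exactly two of the arcs in which $\gamma_0$ meets the shell join its two boundary spheres. Homotope these two arcs, with endpoints fixed, until each crosses the middle sphere of the shell once. Homotope every other arc into a collar of the boundary sphere that contains its endpoints. By general position this is a finite sequence of isotopies and crossing changes in the interior of the shell. Afterward the middle sphere meets the curve in exactly two points.

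Use the same $n+1$ modifications on all four curves, and set
$$
D(S) := v(\gamma_0^S) - v(\gamma_1^S) - v(W_0^S) + v(W_1^S).
$$
If $j \in S$, then the middle sphere of the $j$-th shell splits each of the four knots as a connected sum. One summand depends only on the inner part and on $S$, and the other only on the outer part and on $S$. Additivity gives $D(S) = 0$ for every $S \neq \emptyset$. The identity \eqref{eq:alt} then gives $D(\emptyset) = 0$, which is \eqref{eq:local}.
\end{proof}

No distortion is lost from one scale to the next, so we may repeat this argument on as many scales as necessary.

\begin{proposition}\label{prop:bound}
There is a constant $C = C(\db,v)$ with the following property. If $5 \leq \delta \leq \db$ and $v$ vanishes on every member of $\W$ of distortion at most $\delta$, then $|v| \leq C$ on every closed polygon of distortion at most $\delta$.
\end{proposition}
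\begin{proof}
Scale the polygon to have length $1$, and set
$$
\Lambda_0 := \frac{1}{8\db}, \qquad \eta_* := \frac{\Lambda_0}{100\,\db M}.
$$
The polygon obeys $(A_{\delta,\Lambda_0})$ and has diameter at least $4\Lambda_0$. For $k$ large it is $(1/32, c_1 2^{-k}\eta_*/2)$-regular. Perform stages at the scales $2^{-k}\eta_*, 2^{1-k}\eta_*, \ldots, \eta_*$ in turn.

A round at scale $\eta$ lowers the diameter by at most $6\eta$, and it lowers $\Lambda$ by at most $8\db\eta$. The scales of all rounds sum to at most $4\eta_*$. Every curve that occurs therefore has diameter at least $2\Lambda_0$, has length between $4\Lambda_0$ and $1$, and obeys $(A_{\delta,\Lambda_0/2})$. The hypotheses of lemmas \ref{lem:round} and \ref{lem:local} thus hold throughout, and by \eqref{eq:local} the value of $v$ never changes.

The final curve is $(1/32,c_1\eta_*)$-regular and obeys $(A_{\db,\Lambda_0/2})$. By lemma \ref{lem:compact}(a) its knot type lies in a finite set that depends only on $\db$ and $n$.
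\end{proof}

\subsection{Existence}

Compactness of $\W$ now yields our main result.

\begin{theorem}\label{thm:main}
Let $v$ be a real additive Vassiliev invariant that does not vanish identically. Then there exist constants $\delta_v \geq 5\pi/3$ and $C$, and a knot type $\J$ with $v(\J) \neq 0$, for which the following hold.
\begin{enumerate}[\rm (a)]
\item Some long curve of type $\J$ has distortion $\delta_v$, and no long curve with $v \neq 0$ has smaller distortion.
\item Every closed piecewise $C^1$ curve of distortion less than $\delta_v$ has $|v| \leq C$.
\item Let $\K$ be a connected sum of types of long curves of distortion at most $\delta_v$, and suppose that $|v(\K)| > C$. Then $\K$ contains a closed piecewise $C^1$ curve $\gamma$ with
$$
\delta(\gamma) = \dpl(\K) = \delta_v.
$$
In particular, the connected sum of $m$ copies of $\J$ has a distortion minimizer for every sufficiently large $m$.
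\end{enumerate}
\end{theorem}
\begin{proof}
Take any long curve with $v \neq 0$. By lemmas \ref{lem:graft} and \ref{lem:stable}, its repeated connected sums give closed polygons of uniformly bounded distortion on which $v$ is unbounded. Choose $\db \geq 5$ above this bound, and let $C$ be the constant in proposition \ref{prop:bound}. That proposition, applied with $\delta = \db$, shows that $v \neq 0$ on some member of $\W$. Define
$$
\delta_v := \inf\{ \delta(W) : W \in \W, \; v(W) \neq 0 \}.
$$
By lemmas \ref{lem:compact}(b) and \ref{lem:stable}, a minimizing sequence has a subsequence whose limit $W$ satisfies $\delta(W) = \delta_v$ and $v(W) \neq 0$. Let $\J$ be its knot type. Lemma \ref{lem:graft} gives a nontrivial closed knot of distortion at most $\max\{5,\delta_v\}$, and so $\delta_v \geq 5\pi/3$.

A closed piecewise $C^1$ curve of distortion less than $\delta_v$ has the type of a polygon with distortion at most some $\delta \in [5,\delta_v)$. Proposition \ref{prop:bound} applies with this $\delta$ and proves (b).

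If a long curve with $v \neq 0$ had distortion less than $\delta_v$, then lemma \ref{lem:graft} would give closed curves that violate (b). This proves (a).

In (c), lemma \ref{lem:graft} gives a curve $\gamma$ of type $\K$ with $\delta(\gamma) \leq \delta_v$. Part (b) gives $\dpl(\K) \geq \delta_v$, and lemma \ref{lem:stable} gives $\dpl(\K) \leq \delta(\gamma)$.
\end{proof}

The Casson invariant alone therefore provides infinitely many knot types with minimizers. Varying the invariant provides many more.

\begin{corollary}
No nonzero real Vassiliev invariant vanishes on all knot types in which a piecewise $C^1$ curve attains $\dpl$. In particular, infinitely many prime knots occur as summands of such types.
\end{corollary}
\begin{proof}
Let $V$ denote the space of additive invariants of order at most $n$, where $n \geq 2$. By theorem \ref{thm:main}(a), the set $\{0\} \cup \{v : \delta_v > t\}$ consists of the invariants in $V$ that vanish on all long curves of distortion at most $t$. These sets are nested subspaces, so $\delta_v$ takes finitely many values on $V \setminus \{0\}$. Choose $v$ for which it is largest.

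No nonzero element of $V$ then vanishes on all long curves of distortion at most $\delta_v$. Some of these curves $W_1,\ldots,W_N$ therefore define a basis of $V^*$. By theorem \ref{thm:main}(c), the sum of $m_i$ copies of each $W_i$ has a minimizer whenever $|\sum m_i v(W_i)| > C$. The vectors $(m_i)$ with this property include arbitrarily large cubical grids, so a polynomial on $V^*$ that vanishes on them is zero. This proves the first claim.

The second follows because some nonzero additive invariant vanishes on any given finite set of prime knots.
\end{proof}

\subsection{Rectifiable Curves}

The output of a stage is piecewise $C^1$ even if the input is merely rectifiable. We use this fact to compare the two notions of distortion.

\begin{theorem}\label{thm:pl}
For every tame knot type $\K$ and every $\veps > 0$ there is a knot type $\J$ with
$$
\dpl(\K \# \J) \leq \delta(\K) + \veps.
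$$
\end{theorem}
\begin{proof}
The unknot has $\delta = \dpl = \pi/2$ \cite{DS}, so let $\K$ be nontrivial. Take $\gamma$ of type $\K$ and length $1$ with $\delta := \delta(\gamma) < \delta(\K) + \veps$. Then $\delta \geq 5$, and we set $\db := \delta$. Choose the parameter so that $\gamma'(0)$ exists and is a unit vector $e$. Let $h(x) := \langle x - \gamma(0), e\rangle$ denote height in this direction.

For a large integer $1/\eta$, partition $\gamma$ into the arcs $I_k := \gamma([(k-\frac12)\eta,(k+\frac12)\eta])$. Starting from $\Lambda = 1/(8\delta)$, replace every $I_k$ by a filling $\alpha_k$ in a first round. In a second round keep the middle thirds and replace the rest. As in section \ref{ss:stage}, the output $\tilde\gamma$ is piecewise $C^1$.

Pairs of points at distance less than a fixed constant have ratio at most $\delta$, by lemma \ref{lem:round}. For all other pairs, each round changes the chord by $O(\eta)$ and increases the distance along the curve by at most $O(\eta)$. Thus $\delta(\tilde\gamma) \leq \delta + O(\eta)$. It remains to identify the knot type of $\tilde\gamma$.

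Given a small $\kappa > 0$, choose $0 < r < 1/(8\delta)$ so that $|\gamma(t) - \gamma(0) - te| \leq \kappa|t|$ for $|t| \leq 4\delta r$. Let $\Delta$ be the flat disc of radius $r$ in $\{h=0\}$ centered at $\gamma(0)$. Points of $\gamma$ within $2r$ of $\gamma(0)$ have $|t| \leq 2\delta r$. Hence $\gamma$ meets $\Delta$ only at its center, and for small $\eta$ only the part of $\tilde\gamma$ that comes from $|t| \leq 3\delta r$ can meet $\Delta$.

A path of length $\ell$ between heights $h_1$ and $h_2$ stays at height at least $(h_1+h_2-\ell)/2$. Each $\alpha_k$ has length at most $\eta$, so in the relevant range it stays above height $\eta$ when $k \geq 2$. For $|k| \leq 1$ its length is $\eta - O(\kappa\eta)$, and $h(\alpha_k(s)) = (k-\frac12)\eta + s + O(\kappa\eta)$. The second fillings have length at most $2\eta/3$, so those that follow the middle third of $\alpha_0$ stay above height $\eta/6 - O(\kappa\eta)$. The symmetric statements hold for negative $k$. Only the middle third of $\alpha_0$ can therefore meet $\Delta$. The integral of $1 - \langle\tau,e\rangle$ over $\alpha_0$ is at most $\kappa\eta$. If $\kappa$ is small in terms of $\delta$, lemma \ref{lem:fill}(a) then gives $\langle \tau,e\rangle > 0$ on this middle third. Thus $\tilde\gamma$ crosses $\Delta$ exactly once, transversally.

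Since $\gamma$ is tame, it is a core of a polyhedral solid torus $N$ that misses $\partial\Delta$ and has boundary transverse to $\Delta$ \cite{Bi}. For small $\eta$ the curve $\tilde\gamma$ lies in $N$ with winding number one. Remove the curves of $\Delta \cap \partial N$ that are inessential on $\partial N$ by the usual innermost disc exchanges. This adds no intersection with $\tilde\gamma$, and one intersection persists because $\partial\Delta$ links $\tilde\gamma$.

A remaining curve that is innermost on $\Delta$ bounds a compressing disc for $\partial N$. This disc lies in $N$ because $\K$ is nontrivial. It is therefore a meridian disc that meets $\tilde\gamma$ exactly once, and so $\tilde\gamma$ has type $\K \# \J$ for some $\J$. Lemma \ref{lem:stable} completes the proof.
\end{proof}

\noindent A connected sum with a nontrivial knot is nontrivial. The infima of $\delta$ and $\dpl$ over all nontrivial tame knot types therefore coincide.

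\section{Conclusion}

Although distortion controls no curvature, it has minimizers in infinitely many knot types. Windows and shortest fillings replace an arbitrary polygon by pieces of bounded geometry with no increase in distortion, and an additive Vassiliev invariant guarantees that some piece remains knotted. The same mechanism accounts for the limits of our results, since it preserves an invariant rather than a knot type. We expect, but have not proved, that the Casson threshold is attained by a long trefoil. The inequality $\dpl(\K\#\J) \geq \dpl(\K)$ also remains open. By theorem \ref{thm:pl} it would imply $\delta = \dpl$, and the curves in theorem \ref{thm:main} would then minimize distortion among all rectifiable curves of their type.

\begin{thebibliography}{99}
\bibitem{BN} D. Bar-Natan, On the Vassiliev knot invariants, Topology 34 (1995), 423--472.
\bibitem{Bi} R. H. Bing, An alternative proof that 3-manifolds can be triangulated, Ann. of Math. 69 (1959), 37--65.
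\bibitem{BCTT} R. Blair, M. Campisi, S. A. Taylor and M. Tomova, Distortion and the bridge distance of knots, J. Topol. 13 (2020), 669--682.
\bibitem{vBB} J. H. von Brecht and R. Blair, Dynamics of embedded curves by doubly-nonlocal reaction-diffusion systems, arXiv:1711.08104.
\bibitem{Ca} S. Campanato, Propriet\`a di h\"olderianit\`a di alcune classi di funzioni, Ann. Scuola Norm. Sup. Pisa 17 (1963), 175--188.
\bibitem{CKS} J. Cantarella, R. B. Kusner and J. M. Sullivan, On the minimum ropelength of knots and links, Invent. Math. 150 (2002), 257--286.
\bibitem{DS} E. Denne and J. M. Sullivan, The distortion of a knotted curve, Proc. Amer. Math. Soc. 137 (2009), 1139--1148.
\bibitem{Fox} R. H. Fox, A remarkable simple closed curve, Ann. of Math. 50 (1949), 264--265.
\bibitem{FHW} M. H. Freedman, Z.-X. He and Z. Wang, M\"obius energy of knots and unknots, Ann. of Math. 139 (1994), 1--50.
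\bibitem{Gu} M. Goussarov, On $n$-equivalence of knots and invariants of finite degree, Adv. Soviet Math. 18 (1994), 173--192.
\bibitem{G78} M. Gromov, Homotopical effects of dilatation, J. Differential Geom. 13 (1978), 303--310.
\bibitem{GG} M. Gromov and L. Guth, Generalizations of the Kolmogorov--Barzdin embedding estimates, Duke Math. J. 161 (2012), 2549--2603.
\bibitem{M} C. A. S. Mullikin, A class of curves in every knot type where chords of high distortion are common, arXiv:math/0607642.
\bibitem{OH} J. O'Hara, Family of energy functionals of knots, Topology Appl. 48 (1992), 147--161.
\bibitem{O} Y. Ohyama, A new numerical invariant of knots induced from their regular diagrams, Topology Appl. 37 (1990), 249--255.
\bibitem{P} J. Pardon, On the distortion of knots on embedded surfaces, Ann. of Math. 174 (2011), 637--646.
\bibitem{S} L. Studer, Note on the distortion of $(2,q)$-torus knots, Enseign. Math. 62 (2016), 109--116.
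\bibitem{V} S. Vasudevan, Knot distortion via curve combinatorics, arXiv:2510.01095.
\end{thebibliography}

\section{Appendix}

\begin{proof}[Proof of lemma \ref{lem:cone}]
The functions $t_\pm$ are nondecreasing, and $t_\pm(\rho) \leq \delta\rho$. We claim that, for each sign, the inequality
\begin{equation}\label{eq:good}
t_\pm(\rho) - t_\pm(\rho') \leq \delta^2(\rho - \rho') \quad \text{for all} \quad 0 \leq \rho' \leq \rho
\end{equation}
holds for all $\rho$ outside a set of measure at most $R/\delta$. This is F.~Riesz's rising sun argument. Put $F(\rho) := t_\pm(\rho) - \delta^2\rho$ and $m(\rho) := \inf_{[0,\rho]} F$. The function $m$ is nonincreasing and $\delta^2$-Lipschitz. It is constant just to the right of any point where $F > m$, so it decreases only on the set where \eqref{eq:good} holds. Since $m(0) = 0$ and $m(R) \leq (\delta - \delta^2)R$, this set has measure at least $(1 - 1/\delta)R$.

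Suppose that \eqref{eq:good} holds for both signs, and write $p := \gamma(t_+(\rho))$ and $q := \gamma(-t_-(\rho))$. Let $z = \gamma(t)$ be a point of the retained arc, so that $|z| \leq \rho$, and put $d := t_+(\rho) - t$. For $s \geq 0$ we have
$$
|(1+s)p - z|^2 = (1+s)|p-z|^2 + s(\rho^2 - |z|^2) + s^2\rho^2.
$$
As $\delta|p-z| \geq d$, the desired bound $\delta|(1+s)p - z| \geq d + s\rho$ follows once we show that
\begin{equation}\label{eq:need}
d^2 + \delta^2(\rho^2 - |z|^2) \geq 2d\rho.
\end{equation}
If $t \geq 0$ then $t \geq t_+(|z|)$, and \eqref{eq:good} gives $d \leq \delta^2(\rho - |z|)$. The left side of \eqref{eq:need} is then at least $d(d + \rho + |z|)$, and $d \geq \rho - |z|$. If $t < 0$ then $d \geq \rho + |z|$, so $d^2 - 2d\rho \geq |z|^2 - \rho^2$. Thus \eqref{eq:need} holds in both cases. The other ray is symmetric.

Finally, let $D \geq 2\rho$ be the length of the retained arc. For $\lambda,\mu \geq 1$, the inequality \eqref{eq:angle} gives
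$$
\delta|\lambda p - \mu q| \geq \tfrac12(\lambda+\mu) D \geq D + (\lambda + \mu - 2)\rho.
$$
The right side is the distance between these two points along the window.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:graft}]
Outside a large ball, a long curve consists of two rays that cross each concentric sphere once. A window of large radius therefore has the same knot type. By lemma \ref{lem:cone} we may assume that each $W_i$ is a cone curve.

We next make the ends collinear. Let the core of $W_i$ run from $q$ to $p$ and have length $D$. It passes through the origin and is knotted, so $D > 2$ and
$$
\sigma := |p-q|/2 \geq D/(2\delta) > 1/\delta.
$$
Put $e := (p-q)/|p-q|$. For $L$ large, cut the rays at $Lp$ and $Lq$ and continue them in the directions $e$ and $-e$. The new rays are collinear and move away from the origin, so the knot type is unchanged.

Outside the core, the coordinate $\langle \cdot, e\rangle$ increases along the curve at rate at least $\sigma$. Consider a sub-arc of length $\ell$ with an endpoint on a new ray. If it misses the core, then its chord is at least $\sigma\ell$. Otherwise $\ell \geq L-1$ and its chord is at least $\sigma(\ell - D) - 2$, which exceeds $\ell/\delta$ for large $L$. All other sub-arcs belong to $W_i$. The distortion thus remains at most $\delta$.

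The boundary of a square has distortion $2$. Choose $m$ points on one side, and $c > 0$ such that these points are at distance at least $3c$ from each other and from the other sides. At the $i$-th point, replace the side by the modified $W_i$ scaled by a small factor $\veps$, with matching orientation.

Pairs at distance at least $c$ have ratio at most $2 + O(\veps)$. Consider a pair at distance less than $c$. If one of its points is within $c$ of a chosen point, then the pair and the arc between them lie on one scaled copy of a modified $W_i$. Otherwise the pair is joined by an unmodified arc of the square with ratio at most $2$. For small $\veps$ the distortion is therefore at most $\delta$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:fill}]
The conditions \eqref{eq:fill} are closed, so the Arzel\`a--Ascoli theorem gives a filling $\alpha$ with least $T$. Reparameterization by arc length increases neither $s$ nor $T-s$ at any point, so $\alpha$ has unit speed. Taking $z = p$ in \eqref{eq:fill} for $I$ gives $T \geq |p-q| \geq \mathrm{len}(I)/\delta$.

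Consider a sub-arc from $x = \alpha(s)$ to $y = \alpha(s+\ell)$ with chord $c < \ell$, and replace it by the straight segment. The conditions \eqref{eq:fill} persist at all unchanged points. By minimality they must fail at some point $w = (1-\lambda)x + \lambda y$ of the segment.

For $z \in a$ put $d := d_z + s$. We have $\delta|x-z| \geq d$ and $\delta|y-z| \geq d+\ell$, while
$$
|w-z|^2 = (1-\lambda)|x-z|^2 + \lambda|y-z|^2 - \lambda(1-\lambda)c^2.
$$
It follows that
\begin{equation}\label{eq:chord}
\delta^2|w-z|^2 - (d+\lambda c)^2 \geq \lambda\left[\, 2d(\ell - c) + \ell^2 - \delta^2c^2 \,\right].
\end{equation}
Thus $z$ causes no failure when the bracket is nonnegative. By symmetry the same holds for $z \in b$, with $d := d_z + T - s - \ell$.

If $\ell \geq \delta c$, then the bracket is nonnegative for every $z$. This is impossible, so $\alpha$ is $\delta$-admissible. In terms of the excess $\veps$ of the sub-arc, the bracket is also nonnegative whenever
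$$
d \geq D := \delta^2\ell/(2\veps).
$$
Every $z$ has $d \geq m := \min\{s, T-s-\ell\}$, and therefore
\begin{equation}\label{eq:interior}
\veps \leq \delta^2\ell/(2m).
\end{equation}
In the middle third $m \geq T/3$, so \eqref{eq:camp} proves (a).

For (b), first suppose that $s = 0$ and $\ell \leq r/2$. We claim that
\begin{equation}\label{eq:end}
\veps \leq C(\ell/r)^{\beta/2}.
\end{equation}
This is immediate if $D > r/2$. Otherwise $T - \ell \geq D$, so only points $z \in a$ with $d_z < D$ can cause a failure. Let $e$ be the tangent of $a$ at $p$, and put $u := (y-p)/c$ and $\omega := (D/r)^\beta$. Each such point satisfies $|z - p + d_z e| \leq d_z\omega$. Applying \eqref{eq:fill} to $y$ and the point of $a$ with $d_z = c$ gives
$$
|u+e| \geq (1 + \ell/c)/\delta - \omega \geq (2+\veps)/\delta - \omega.
$$
For $w = p + \sigma u$ with $0 \leq \sigma \leq c$, the inequality \eqref{eq:angle} now gives
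$$
|w - z| \geq \tfrac12(\sigma + d_z)|u+e| - d_z\omega \geq (\sigma + d_z)\left(\frac1\delta + \frac{\veps}{2\delta} - \frac{3\omega}{2}\right).
$$
A failure thus requires $\veps < 3\delta\omega$. This means that $\veps^{1+\beta} \leq C(\ell/r)^\beta$, which implies \eqref{eq:end}. The same estimate holds for sub-arcs that end at $q$.

Now take any sub-arc for which $\xi := \ell/r$ is small. If $m \geq \ell\,\xi^{-\beta/8}$, then \eqref{eq:interior} gives $\veps \leq C\xi^{\beta/8}$. Otherwise the sub-arc lies in an initial or terminal sub-arc of length $\ell' \leq 2\ell\,\xi^{-\beta/8} \leq r/2$. Length minus chord does not decrease when a sub-arc is enlarged, so \eqref{eq:end} gives
$$
\veps \leq C\,\frac{\ell'}{\ell}\left(\frac{\ell'}{r}\right)^{\beta/2} \leq C\,\xi^{-\beta/8 + 7\beta/16} \leq C\,\xi^{\beta/8}.
$$
Since $\veps \leq 1$, this bound holds for all sub-arcs after enlarging $C$. The implication \eqref{eq:camp} then proves (b).
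\end{proof}

\end{document}
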